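\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof for certain diagonal coset VOAs]{A short proof of rationality and $C_2$-cofiniteness of certain diagonal coset vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Lin's theorem that $C(L_{\g}(k+l,0),L_{\g}(k,0)\otimes L_{\g}(l,0))$ is rational and $C_2$-cofinite at every admissible level $k$ when $\g=so(2n)$, $n\geq3$, $l=2$, and when $\g=sl_2$, $l=4$. One argument covers both cases. It needs no boson-fermion correspondence and no prior knowledge of diagonal cosets with $l>1$. The orbifold theorems of Miyamoto and Carnahan--Miyamoto, on which the original proof rests, are not assumed. They are derived from a degree bound for one polynomial and from associativity of the tensor product of modules.
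\end{abstract}
\maketitle

\section{Introduction}

Fix a finite dimensional simple Lie algebra $\g$, an admissible number $k$ for $\hat\g$ and a positive integer $l$. The commutant of the diagonal action of $\hat\g$ on $L_\g(k,0)\otimes L_\g(l,0)$ is the diagonal coset vertex operator algebra
$$C_\g(k,l)=C(L_\g(k+l,0),L_\g(k,0)\otimes L_\g(l,0)).$$

All these algebras are expected to be rational and $C_2$-cofinite \cite[Conjecture 7.2]{CL}. Arakawa, Creutzig and Linshaw \cite{ACL} settled the case where $l=1$ and $\g$ is simply laced. The case $\g=sl_2$, $l=2$ is treated in \cite{A}, \cite{CFL}. Lin \cite{Lin} then proved the conjecture for
$$C_{so(2n)}(k,2)\quad(n\geq3)\qquad\text{and}\qquad C_{sl_2}(k,4),$$
and reduced the case of $C_{so(2n+1)}(k,2)$, with $k$ a positive integer, to $l=1$.

This paper gives a simpler proof of these results (see Theorem \ref{main}). We keep Lin's plan, which is to extend a product of known cosets and then take fixed points twice. The proof in \cite{Lin} carries out this plan separately for each family. It uses the boson-fermion correspondences and lattice decompositions of \cite{AP}, the theorem of \cite{CFL}, and the orbifold theorems of Miyamoto \cite{M} and Carnahan--Miyamoto \cite{CM}. None of these four inputs is assumed here.

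The first two are replaced by one observation. Write $\g=so(m)$, with $so(3)=sl_2$. There is a level one affine vertex operator algebra $B$ with
$$L_\g(1,0)^{\otimes l}\ \subset\ B\ \supset\ L_{sl_m}(1,0)\ \supset\ L_\g(l,0).$$
The center of $SL_m$ cuts $B$ down to $L_{sl_m}(1,0)$ times a tensor factor, and this factor never has to be identified.

The two orbifold theorems are replaced by two short arguments. For $C_2$-cofiniteness we start from two devices that Riesen \cite{R} introduced for arbitrary finite groups: differential equations for translating a group of fields, and auxiliary pairs of fields whose product is the vacuum (see also \cite[Appendix A]{FG}). We add the device of placing a vector of least possible weight at the origin. This bounds the modes directly, so no associated graded algebra or invariant theory is needed. For rationality, \cite{CM} and \cite{Mc3} first prove rigidity of the module category by means of genus-one two-point functions. We instead move a given surjection into the untwisted sector, split it there, and move it back by associativity. We have not seen this step elsewhere.

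The substantial results that we still quote are the case $l=1$ \cite{ACL}, rationality of extensions \cite{CMSY}, and the general tensor category theory of modules. Everything quoted is stated in Section 2. Section 3 treats cyclic orbifolds, and Section 4 proves the main theorem.

\section{Preliminaries}

All vertex operator algebras below are of CFT type, that is, $V=\bigoplus_{n\geq0}V_n$ with $V_0=\C\1$. We call $V$ {\em strongly regular} if it is simple, self-dual, rational and $C_2$-cofinite. A simple $V$ is self-dual exactly when $L(1)V_1=0$ \cite{Li}. An {\em extension} of $V$ is a vertex operator algebra that contains $V$ and has the same Virasoro vector.

\subsection{Subalgebras, tensor products and extensions}
We begin with two standard facts. Part (ii) of the first is in the spirit of \cite[Lemma 2.1]{ACKL}.

\begin{lemma}\label{simple}
Let $V$ be a simple vertex operator algebra.\\
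(i) For each nonzero homogeneous $a\in V$ there are a homogeneous $b\in V$ and $j\in\Z$ with $a_jb=\1$.\\
(ii) Let $U\subset V$ be a vertex subalgebra which is a vertex operator algebra for the induced grading. If $U$ has a complement in $V$ that is a $U$-submodule, then $U$ is simple.
\end{lemma}
\begin{proof}
(i) The vectors $b_ja$ span $V$ \cite[Proposition 4.5.6]{LL}, so $b_ja=\1$ for some $j$ and some homogeneous $b$. Skew symmetry gives $a_jb=\pm\1$.

(ii) Let $\pi:V\to U$ be the projection. A nonzero ideal of $U$ contains a nonzero homogeneous $a$, and hence contains $a_j\pi(b)=\pi(a_jb)=\1$.
\end{proof}

\begin{lemma}\label{factor}
If $V\otimes K$ is rational and $C_2$-cofinite, then so is $V$.
\end{lemma}
\begin{proof}
Let $\epsilon:K\to K_0=\C$ be the graded projection. It kills $x_ny$ for $n\leq-2$. Since $(u\otimes x)_{-2}(v\otimes y)=\sum_iu_iv\otimes x_{-3-i}y$, the surjection $\id\otimes\epsilon$ maps $C_2(V\otimes K)$ into $C_2(V)$. So $V$ is $C_2$-cofinite.

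Let $M_1\subset M$ be $\mathbb N$-graded weak $V$-modules. There is a graded $V\otimes K$-linear projection $p:M\otimes K\to M_1\otimes K$. Then $w\mapsto(\id\otimes\epsilon)p(w\otimes\1)$ is a graded $V$-linear projection of $M$ onto $M_1$. So $V$ is rational.
\end{proof}

\begin{theorem}\label{ext}
(i) {\rm(\cite{FHL}, \cite{DMZ}, \cite{ABD})} Finite tensor products preserve simplicity and strong regularity.\\
(ii) {\rm(\cite[Theorem 1.1]{CMSY})} A simple extension of a strongly regular vertex operator algebra is strongly regular.
\end{theorem}

The earlier form of (ii) in \cite{HKL} assumes positivity of conformal weights, which is not available at a general admissible level. We shall also use the spanning set of Gaberdiel and Neitzke \cite{GN}.

\begin{theorem}\label{span}
Let $X$ be a set of homogeneous vectors whose images form a basis of $V/C_2(V)$. Then $V$ is spanned by $\1$ and the vectors $x^1_{-n_1}\cdots x^t_{-n_t}\1$ with $x^i\in X$ and $n_1>\cdots>n_t>0$.
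\end{theorem}

\subsection{Tensor categories of modules}
Write $\Rep V$ for the category of grading-restricted generalized $V$-modules. For an automorphism $g$ of order $T$ of a vertex operator algebra $W$, put
$$W^r=\{w\in W\mid gw=e^{2\pi ir/T}w\},\qquad r\in\Z/T\Z.$$
None of the following statements presupposes rationality or rigidity.

\begin{theorem}\label{cat}
Let $V$ be a $C_2$-cofinite vertex operator algebra.\\
(i) {\rm(\cite{H}, \cite{HLZ})} $\Rep V$ is an abelian braided monoidal category with unit $V$. Its tensor product $\boxtimes$ is bilinear and right exact, and morphisms $X\boxtimes Y\to Z$ correspond to logarithmic intertwining operators of type $\binom{Z}{X\,Y}$.\\
(ii) {\rm(\cite{ABD}, \cite{Mc2})} $V$ is rational if and only if every surjection in $\Rep V$ splits.\\
(iii) {\rm(\cite{CKLR}, \cite{Mc1})} If $V=W^g$, with $W$ simple and $g$ of finite order, then $W^r\boxtimes W^s\cong W^{r+s}$ for all $r,s$.\\
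(iv) {\rm(\cite{HKL}, \cite{CKM})} Let $W$ be an extension of $V$. On the full subcategory of objects whose double braiding with $W$ is the identity, the functor $W\boxtimes-$ lifts to a functor into $\Rep W$.
\end{theorem}

\subsection{Affine vertex operator algebras and diagonal cosets}
Let $L_\g(k,\Lambda)$ be the irreducible $\hat\g$-module of level $k$ whose top has highest weight $\Lambda$. For a positive integer $l$, every weak $L_\g(l,0)$-module is a direct sum of integrable modules $L_\g(l,\Lambda)$ \cite{DLM}.

From now on, {\em either $\g$ is simply laced and $k$ is admissible, or $k$ is a positive integer}. This condition is preserved when a positive integer is added to $k$.

\begin{theorem}[{\cite[Corollary 4.1]{KW1}}]\label{kw}
If $L_\g(l,\Lambda)$ is integrable, then $L_\g(k,0)\otimes L_\g(l,\Lambda)$ is a direct sum of modules $L_\g(k+l,\lambda)$ under the diagonal action. In particular, the diagonal currents in $L_\g(k,0)\otimes L_\g(l,0)$ generate $L_\g(k+l,0)$.
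\end{theorem}

\begin{theorem}[\cite{ACL}]\label{acl}
If $\g$ is simply laced, then $C_\g(k,1)$ is strongly regular.
\end{theorem}

Finally we record a classical branching rule \cite{KW} (see also \cite[Section 7.3]{W}). Let $\g=so(m)\subset sl_m$. This embedding has Dynkin index $l=2$ for $m\geq5$, and $l=4$ for $m=3$. As a $\hat\g$-module, $L_{sl_m}(1,0)$ is the sum of $L_\g(l,0)$ and one irreducible module, which is generated by the traceless symmetric matrices. Therefore the involution $\sigma$ induced by $x\mapsto-x^{\mathsf T}$ satisfies
\begin{equation}\label{branch}
L_{sl_m}(1,0)^\sigma=L_\g(l,0).
\end{equation}

\section{Rationality and $C_2$-cofiniteness of cyclic orbifold vertex operator algebras}

Throughout this section, $W$ is a simple vertex operator algebra, $g$ is an automorphism of order $T$, and $V=W^g=W^0$. By Lemma \ref{simple}(ii), $V$ is simple.

\subsection{$C_2$-cofiniteness}
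For $d\geq0$, let $F_d$ be the space of linear functionals $f$ on $W$ that vanish on $W_e$ for $e\neq d$ and satisfy
\begin{equation}\label{test}
f(u_nv)=0\qquad(u\in V,\ v\in W,\ n\leq-2).
\end{equation}
Condition \eqref{test} says that $f(Y(u,z)v)$ contains no positive power of $z$ when $u\in V$. The next lemma extends this, up to a shift, to every field of $W$.

\begin{lemma}\label{bound}
For each homogeneous $a\in W^r$ there is an integer $n(a)$ such that $f(a_{-n}v)=0$ for all $n>n(a)$, $v\in W$, $d\geq0$ and $f\in F_d$.
\end{lemma}
\begin{proof}
We may assume $a\neq0$. By Lemma \ref{simple}(i), $a_jb=\1$ for some $j$ and some homogeneous $b$, which we may take in $W^{-r}$. Put
$$R=2(\wt a+\wt b),\qquad M=R(T+1)(2T+3).$$
Then $x_ny=0$ for $x,y\in\{a,b\}$ and $n\geq R$.

Fix $0\neq f\in F_d$. A {\em word} is a sequence $(a^1,\dots,a^s)$ with $a^i\in\{a,b\}$ and $0\leq s\leq2T+2$. For a word and a homogeneous $w\in W$, consider
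$$G(z_1,\dots,z_s)=f\bigl(Y(a^1,z_1)\cdots Y(a^s,z_s)w\bigr).$$
By \cite[Section 3.5]{FHL}, this is the expansion of a rational function that does not depend on the order of the operators. Its poles lie along $z_i=0$ and $z_i=z_{i'}$, and the latter have order at most $R$. It is homogeneous of degree $d-\wt w-\sum_i\wt a^i$.

{\em Step 1: choice of $w$.} Choose $w$ of least weight such that $G\neq0$ for some word. Such a $w$ exists because the empty word is allowed. Prefixing $(a,b)$ to a word of length at most $2T$ keeps $G$ nonzero: since $a_jb=\1$, the old function is a residue of the new one. So we may fix a word with $G\neq0$ and $s\geq2T+1$.

Move $Y(a^i,z_i)$ next to $w$. The coefficient of $z_i^{-n-1}$ is then the function attached to a shorter word and the vector $a^i_nw$. For $n\geq R$ this vector has smaller weight than $w$, so the coefficient vanishes. Hence
$$P=\Delta G,\qquad\text{where}\quad\Delta=\prod_iz_i^R\prod_{i<i'}(z_i-z_{i'})^R,$$
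is a nonzero polynomial. Note that $\deg\Delta\leq M$.

{\em Step 2: differential equations.} Call a nonempty set $I\subset\{1,\dots,s\}$ {\em neutral} if the eigenvalues of $g$ on the $a^i$, $i\in I$, have product $1$. Put $\partial_I=\sum_{i\in I}\partial/\partial z_i$. We claim that
\begin{equation}\label{pde}
\partial_I^{M+1}P=0\qquad\text{for every neutral }I.
\end{equation}
Reorder so that $I=\{1,\dots,t\}$, and substitute $z_i=z+x_i$ for $i\in I$. By associativity, the expansion of $G$ for large $z$ is
$$f\Bigl(Y\bigl(Y(a^1,x_1)\cdots Y(a^t,x_t)\1,z\bigr)\,Y(a^{t+1},z_{t+1})\cdots Y(a^s,z_s)w\Bigr).$$
The coefficients of $Y(a^1,x_1)\cdots Y(a^t,x_t)\1$ lie in $V$. By \eqref{test}, the expansion contains no positive power of $z$. Thus $P$ has degree at most $M$ in $z$, which is \eqref{pde}.

{\em Step 3: the degree bound.} One of the two letters occupies a set $S$ of at least $T+1$ positions. Every $T$-element subset of $S$ is neutral, and the corresponding $\partial_I$ span all $\partial/\partial z_i$ with $i\in S$. Every pair consisting of a position in $S$ and a position outside $S$ is neutral as well. So some $s$ of the operators $\partial_I$ in \eqref{pde} are linearly independent, and therefore $\deg P\leq sM$. Since $\deg G\leq\deg P$, we obtain
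$$d-\wt w\leq n_0:=(2T+2)(M+R).$$

Finally, suppose that $f(a_{-n}v)\neq0$ with $v$ homogeneous. The choice of $w$, applied to the word $(a)$, gives
$$d-n_0\leq\wt w\leq\wt v=d-\wt a-n+1.$$
So $n(a)=n_0+1$ has the required property.
\end{proof}

We can now recover the theorem of Miyamoto \cite{M}.

\begin{proposition}\label{c2}
If $W$ is $C_2$-cofinite, then so is $V$.
\end{proposition}
\begin{proof}
In Theorem \ref{span} for $W$, take the finite set $X$ to consist of eigenvectors of $g$. By Lemma \ref{bound}, every element of every $F_d$ kills the spanning vectors with $n_1>\max_{x\in X}n(x)$. Only finitely many spanning vectors remain, so $F_d=0$ for large $d$.

A functional on $V_d$ that kills $C_2(V)\cap V_d$ extends to an element of $F_d$: let it vanish on the other weight spaces and on $W^r$ for $r\neq0$. Hence $V_d\subset C_2(V)$ for large $d$.
\end{proof}

\subsection{Rationality}
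Assume now that $W$ is strongly regular. Then $V$ is simple, self-dual and $C_2$-cofinite, so Theorem \ref{cat} applies to $\cC=\Rep V$.

\begin{lemma}\label{retract}
Let $p:Z\to Y$ be a morphism in $\cC$, and let $N$ be an object having $V$ as a direct summand. If $\id_N\boxtimes p$ has a section, then $p$ has a section.
\end{lemma}
\begin{proof}
Choose $\iota:V\to N$ and $q:N\to V$ with $q\iota=\id$. If $s$ is a section of $\id_N\boxtimes p$, then $(q\boxtimes\id_Z)\,s\,(\iota\boxtimes\id_Y)$ is a section of $\id_V\boxtimes p$.
\end{proof}

Two applications of this lemma give the theorem of Carnahan and Miyamoto \cite{CM}. The first application, induction to $W$, follows an idea in their paper.

\begin{theorem}\label{orb}
If $W$ is strongly regular and $g$ has finite order, then $V=W^g$ is strongly regular.
\end{theorem}
\begin{proof}
By Theorem \ref{cat}(ii), it remains to split every surjection in $\cC$.

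By Theorem \ref{cat}(iii), $J=W^1$ is invertible and $J^{\boxtimes r}\cong W^r$. So the double braiding on $J\boxtimes X$ equals $\id_J\boxtimes\mu_X$ for a unique automorphism $\mu_X$ of $X$, natural in $X$. The hexagon axioms show that $\mu_{X\boxtimes Y}=\mu_X\boxtimes\mu_Y$, and that the double braiding on $W^r\boxtimes X$ is $\id\boxtimes\mu_X^r$. Taking $r=T$ gives $\mu_X^T=\id$. The eigenspaces of $\mu$ therefore give a decomposition
$$\cC=\bigoplus_{\zeta^T=1}\cC_\zeta,\qquad\cC_\zeta\boxtimes\cC_\eta\subset\cC_{\zeta\eta},\qquad V\in\cC_1.$$
It suffices to split a surjection $p:Z\to Y$ in one $\cC_\zeta$, with $Z\neq0$.

{\em The case $\zeta=1$.} Objects of $\cC_1$ have trivial double braiding with $W$. By Theorem \ref{cat}(i),(iv), $\id_W\boxtimes p$ is a surjection in $\Rep W$. It has a section because $W$ is rational. Since $V$ is a direct summand of $W$, Lemma \ref{retract} splits $p$.

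{\em The general case.} Let $Z'$ be the contragredient of $Z$. The symmetries of intertwining operators \cite{FHL}, \cite{HLZ} turn the vertex operator of $Z$ into a nonzero morphism $Z\boxtimes Z'\to V'\cong V$. Let $X$ be the component of $Z'$ in $\cC_{\zeta^{-1}}$. As $V\in\cC_1$, this morphism is nonzero on $Z\boxtimes X$. As $V$ is simple, $Z\boxtimes X\to V$ is a surjection in $\cC_1$. By the first case, $V$ is a direct summand of $Z\boxtimes X$.

The map $\id_X\boxtimes p$ is also a surjection in $\cC_1$, so it has a section $s$. By associativity, $\id_Z\boxtimes s$ gives a section of $\id_{Z\boxtimes X}\boxtimes p$. Lemma \ref{retract} with $N=Z\boxtimes X$ now splits $p$.
\end{proof}

\section{Rationality and $C_2$-cofiniteness of diagonal coset vertex operator algebras}

\subsection{The commutant of $L_\g(k+l,0)$ in $L_\g(k,0)\otimes B$}
In this subsection, $B$ is a simple self-dual vertex operator algebra with a subalgebra $\g\subset B_1$ that generates $L_\g(l,0)$, where $l$ is a positive integer. Put
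$$\D(B)=C(L_\g(k+l,0),L_\g(k,0)\otimes B).$$
This is the space of $\g[t]$-invariants for the diagonal action, and $\D(L_\g(l,0))=C_\g(k,l)$.

We use the following fact \cite[Theorem 3.11.12]{LL}. In a self-dual vertex operator algebra with Virasoro vector $\omega$, the commutant of an affine subalgebra with weight one currents and Sugawara vector $\omega'$ has Virasoro vector $\omega-\omega'$. Its operators $L(n)$, $n\geq-1$, are obtained by restriction.

\begin{lemma}\label{coset}
The vertex operator algebra $\D(B)$ is simple and self-dual.
\end{lemma}
\begin{proof}
The algebra $A=L_\g(k,0)\otimes B$ is simple. By Theorem \ref{kw}, it is a direct sum of irreducible modules $L_\g(k+l,\lambda)$. Looking at each summand gives $A=\D(B)\oplus\g[t^{-1}]A$. The second term is stable under $\D(B)$, so Lemma \ref{simple}(ii) applies. Self-duality follows from $L(1)A_1=0$.
\end{proof}

\begin{proposition}\label{up}
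Suppose that $C_\g(k+j,1)$ is strongly regular for $0\leq j<l$. If $B$ is an extension of $L_\g(1,0)^{\otimes l}$, with $\g$ embedded diagonally, then $\D(B)$ is strongly regular.
\end{proposition}
\begin{proof}
Let $L^1,\dots,L^l$ be the level one factors. Put $U^0=L_\g(k,0)$, and let $U^j\subset U^{j-1}\otimes L^j$ be generated by the diagonal currents. By Theorem \ref{kw}, $U^j\cong L_\g(k+j,0)$. The commutant $C^j$ of $U^j$ in $U^{j-1}\otimes L^j$ is thus a copy of $C_\g(k+j-1,1)$.

Each $C^j$ commutes with $U^j,L^{j+1},\dots,L^l$, hence with $U^l$ and with every $C^i$, $i>j$. The Virasoro vectors $\omega_{U^{j-1}}+\omega_{L^j}-\omega_{U^j}$ of the $C^j$ add up to the Virasoro vector of $\D(B)$. So $\D(B)$ is an extension of the simple algebra $C^1\otimes\cdots\otimes C^l$. Now apply Lemma \ref{coset} and Theorem \ref{ext}.
\end{proof}

\begin{proposition}\label{down}
Suppose that $\g=so(m)\subset sl_m\subset B_1$, where $m=3$ or $m\geq5$, and that $sl_m$ generates $L_{sl_m}(1,0)$. If $\D(B)$ is strongly regular, then so is $C_\g(k,l)$.
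\end{proposition}
\begin{proof}
Let $h=\mathrm{diag}(1,0,\dots,0)-\frac1mI\in sl_m$, and let $\tau=\exp(2\pi i\,h(0))$ be the resulting automorphism of $B$. The algebra $B$ is a direct sum of modules $L_{sl_m}(1,\Lambda_r)$ with $0\leq r<m$, where $\Lambda_0=0$. On such a summand $\tau$ is the scalar $e^{-2\pi ir/m}$. Hence $\tau^m=\id$ and
$$B^\tau=L_{sl_m}(1,0)\otimes K,\qquad K=C(L_{sl_m}(1,0),B).$$

Both $\tau$ and the involution $\sigma$ of \eqref{branch} fix $\g$ pointwise. Letting them act trivially on $L_\g(k,0)$, we get automorphisms of $\D(B)$ and $\D(L_{sl_m}(1,0))$ respectively, with
$$\D(B)^\tau=\D(L_{sl_m}(1,0))\otimes K,\qquad\D(L_{sl_m}(1,0))^\sigma=C_\g(k,l).$$
By the first equality, Theorem \ref{orb} and Lemmas \ref{factor} and \ref{coset}, $\D(L_{sl_m}(1,0))$ is strongly regular. The second equality and Theorem \ref{orb} finish the proof.
\end{proof}

\subsection{The algebras $C_{so(m)}(k,2)$ and $C_{sl_2}(k,4)$}
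It remains to find one algebra $B$ to which both propositions apply. Let $\g=so(m)$, and put
$$(N,l)=(m,2)\quad\text{if }m\geq5,\qquad(N,l)=(4,4)\quad\text{if }m=3.$$

\begin{lemma}\label{lie}
The algebra $B=L_{so(2N)}(1,0)$ is an extension of $L_\g(1,0)^{\otimes l}$. Moreover, the diagonal copy of $\g$ is the subalgebra $so(m)$ of a copy of $sl_m\subset B_1$ that generates $L_{sl_m}(1,0)$.
\end{lemma}
\begin{proof}
Give $\C^m\subset\C^N$ the standard bilinear form, and let $so(2N)$ act on $\C^N\oplus\C^N$. The normalized invariant form of $so(2N)$ is $\frac12\tr(xy)$. Recall that a simple subalgebra of Dynkin index one generates its own simple affine algebra of level one in $B$.

The block diagonal subalgebra $so(N)\oplus so(N)$ is a sum of $l$ copies of $\g$, each of index one. For $m=3$ we use here that $so(4)=sl_2\oplus sl_2$, and that $so(3)\subset so(4)$ projects isomorphically onto both ideals. In all cases the diagonal copy of $\g$ is $so(m)$ acting in the same way on both copies of $\C^m$. The algebras $L_\g(1,0)^{\otimes l}$ and $B$ both have central charge $N$. By unitarity, their Virasoro vectors coincide \cite{GKO}.

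The subspaces $E^\pm=\{(v,\pm iv)\mid v\in\C^m\}$ are isotropic and dual to each other. Let $x\in sl_m$ act as $x$ on $E^+$, as $-x^{\mathsf T}$ on $E^-$, and as zero on the orthogonal complement of $E^+\oplus E^-$. This embeds $sl_m$ in $so(2N)$ with index one. On skew-symmetric matrices it agrees with the diagonal embedding above.
\end{proof}

The main theorem is now immediate.

\begin{theorem}[Lin \cite{Lin}]\label{main}
The following vertex operator algebras are strongly regular, and in particular rational and $C_2$-cofinite:\\
(i) $C_{so(2n)}(k,2)$, for $n\geq3$ and $k$ admissible for $\widehat{so(2n)}$;\\
(ii) $C_{sl_2}(k,4)$, for $k$ admissible for $\widehat{sl_2}$;\\
(iii) $C_{so(2n+1)}(k,2)$, for $n\geq2$ and $k$ a positive integer, provided that $C_{so(2n+1)}(k,1)$ and $C_{so(2n+1)}(k+1,1)$ are rational and $C_2$-cofinite.
\end{theorem}
\begin{proof}
Take $m=2n$, $3$ and $2n+1$ respectively, and let $B$ be as in Lemma \ref{lie}. The algebras $C_\g(k+j,1)$, $0\leq j<l$, are strongly regular. This follows from Theorem \ref{acl} in cases (i) and (ii), and from the hypothesis and Lemma \ref{coset} in case (iii). By Proposition \ref{up}, $\D(B)$ is strongly regular. By Proposition \ref{down}, so is $C_\g(k,l)$.
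\end{proof}

Since $so(6)\cong sl_4$, part (i) includes $C_{sl_4}(k,2)$ for every admissible $k$.

\end{document}
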